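\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{inftheorem}{Informal Theorem}
\theoremstyle{definition}
\newtheorem{mechanism}{Mechanism}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\MMS}{\mathrm{MMS}}
\newcommand{\BAFO}{\mathrm{BAFO}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\claimb}{\textup{\textsc{Claim-and-BAFO}}}
\newcommand{\raiseb}{\textup{\textsc{Raise-and-BAFO}}}
\newcommand{\auditb}{\textup{\textsc{Audit-and-BAFO}}}

\title{Attaining the First Best in Self-Funded Marketplaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In a self-funded marketplace, a principal buys effort from agents whose costs she does not know and pays them out of the revenue that this effort generates. Deng, Gkatzelis, Tan, Velegkas, and Zuo gave two randomized sequential auctions for this problem. In every subgame perfect equilibrium, one is an $O(\log\V)$ approximation to the first-best value, provided this value is known to lie in $[1,\V]$. The other is a $(40+\varepsilon)$-approximation to the weaker maximin share (MMS) benchmark, for subadditive valuations and fractional effort.

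We show that, in the same model, the optimal ratio for both benchmarks is $1$. We give a deterministic pay-as-bid mechanism that always has a subgame perfect equilibrium and attains exactly the first best in every such equilibrium. It needs no estimate of the optimum, works for every monotone valuation, and is budget-balanced with nonnegative payments on every path of play. We also attain the first best with integral effort. Both mechanisms let volunteers pledge unpaid effort, which is never collected in equilibrium. Without pledges, we obtain ratios of $1+\varepsilon$ for MMS and $2+\varepsilon$ for the first best.
\end{abstract}

\section{Introduction}

Suppose that a platform wants to buy effort from a set $N$ of agents and has no money other than what this effort brings in. Effort $x_i\in[0,1]$ by agent $i$ earns the platform $r_ix_i$ and costs the agent $c_ix_i$. The platform, or principal, wants to maximize a value $v(x)$ while covering every agent's cost. The agents know one another's costs, but the principal does not. This is the \emph{autarkic mechanism design} problem of Deng, Gkatzelis, Tan, Velegkas, and Zuo~\cite{DGTVZ}.

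Two agents suffice to see the difficulty. Agent 1 earns more than she costs but adds no value, while agent 2 adds value but earns nothing. Whatever agent 1 is overpaid is lost to agent 2, so the principal must recover the whole surplus of agent 1 without knowing its size. Deng et al.\ show that sequential \emph{best and final offers} (BAFO) achieve this if the principal commits to the right value target. Their mechanisms lose value in searching for that target, either by guessing it or by playing one half of the market against the other. In the example, however, agent 2 knows the target and has every reason to see it met.

\begin{center}
\emph{Is any loss of value necessary if the agents themselves may propose and dispute the target?}
\end{center}

\subsection{Our Results}

We keep the information structure, solution concept, and tie-breaking rule of~\cite{DGTVZ}. To our knowledge, the best earlier guarantees in subgame perfect equilibrium (SPE) are the two in that paper. The first is an $O(\log\V)$ approximation to the first-best value $\OPT$, given that $\OPT\in[1,\V]$ \cite[Theorem~4.1]{DGTVZ}. The second is a $(40+\varepsilon)$-approximation to the maximin share $\MMS\le\OPT$, for subadditive $v$ and fractional effort \cite[Theorem~5.3]{DGTVZ}.

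\paragraph{The First-Best Benchmark (Section~\ref{sec:main}).}
Our main result replaces both ratios by $1$.

\begin{inftheorem}
For every monotone valuation, and with no estimate of $\OPT$, the deterministic \claimb\ mechanism has an SPE, and every SPE has value exactly $\OPT$.
\end{inftheorem}

This is optimal for both benchmarks. No individually rational, budget-balanced outcome exceeds $\OPT$, and $\MMS=\OPT$ for two zero-cost agents with $v(x)=\max\{x_1,x_2\}$.

On every path of play the mechanism is budget-balanced, charges nobody, and buys effort only at prices offered by its supplier. An agent who volunteers to propose or dispute a target must \emph{pledge} half a unit of effort at price zero. Like a BAFO bid below cost, a pledge is a binding offer that can cause a loss off the equilibrium path. An agent who never volunteers and bids her cost cannot lose, whatever the others do.

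The $\Omega(\log\V)$ lower bound of \cite[Theorem~3.2]{DGTVZ} concerns mechanisms that interact with just one agent, all other costs being public. Our theorem also allows agents with public costs, and it shows that this bound disappears as soon as a second agent takes part.

\paragraph{Integral Effort (Section~\ref{sec:integral}).}
Deng et al.\ point out that their MMS guarantee depends on fractional allocations. We remove this restriction with a second mechanism.

\begin{inftheorem}
For effort in $\{0,1\}$, \raiseb\ has an SPE, and every SPE attains the integral first best.
\end{inftheorem}

If all costs are positive, this mechanism is deterministic and its payments are nonnegative. To allow zero costs we use either a lottery or an arbitrarily small cash bond, in both cases only off the equilibrium path.

\paragraph{Mechanisms without Pledges (Section~\ref{sec:audit}).}
Both earlier guarantees can be improved even if an agent's only commitment is one final bid.

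\begin{inftheorem}
For every $\varepsilon>0$, there are randomized mechanisms without pledges that achieve, in every SPE, a $(1+\varepsilon)$-approximation to $\MMS$ and a $(2+\varepsilon)$-approximation to $\OPT$, respectively.
\end{inftheorem}

\subsection{Related Work}

\paragraph{Best and Final Offers.}
The BAFO protocol was analyzed by Gkatzelis, McAfee, and Paes Leme~\cite{GML}. Deng et al.\ \cite[Theorem~4.5]{DGTVZ} proved that it enforces any price-monotonic condition that is feasible at the true costs. Lemma~\ref{lem:call} is a version of their argument for a fixed allocation, which also records who receives the surplus.

\paragraph{Implementation Theory.}
The idea of letting one agent announce the state and another challenge it is due to Moore and Repullo~\cite{MR}. Their mechanisms for quasi-linear environments rely on large fines. In \claimb\ there are no cash fines, and a challenger's reward must come from the revenue of the allocation that she proposes. Competition for the right to organize goes back to Demsetz~\cite{Dem}; see also P\'erez-Castrillo and Wettstein~\cite{PW}. Echenique and N\'u\~nez~\cite{EN} use sequential pricing to maximize the agents' total utility, whereas our objective belongs to the principal. Section~\ref{sec:audit} borrows the low-probability elicitation step of virtual implementation~\cite{AM,GP}, with a scoring rule in the spirit of Becker, DeGroot, and Marschak~\cite{BDM}.

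\paragraph{Budget-Feasible Procurement.}
Singer~\cite{Sin} initiated the study of truthful procurement under a fixed budget. For a fixed budget, Anagnostides et al.~\cite{CD} analyze simultaneous participation games and obtain a price of anarchy approaching $2$ for monotone submodular values in large markets. These works use different solution concepts from ours.

\section{Preliminaries}

There are agents $N=\{1,\dots,n\}$, public revenues $r\in\R^n_{\ge0}$, costs $c\in\R^n_{\ge0}$, and a public non-decreasing valuation $v:[0,1]^n\to\R_{\ge0}$. An outcome $(x,p)$ is \emph{budget-balanced} if $\sum_ip_i\le r\cdot x$, and \emph{individually rational} if $p_i\ge c_ix_i$ for all $i$. For a cost vector $b\in\R^n_{\ge0}$ and an allocation $x$, write
\[
F(b)=\{x\in[0,1]^n: b\cdot x\le r\cdot x\},\qquad \sigma(x)=(r-c)\cdot x .
\]
An allocation is \emph{feasible} if it lies in $F(c)$, that is, if its surplus $\sigma(x)$ is nonnegative. Agent $i$ is a \emph{funder} if $c_i\le r_i$ and a \emph{strict funder} if $c_i<r_i$. Let $Z=\{i:c_i=r_i\}$. If there is no strict funder, then $F(c)$ consists of the allocations supported on $Z$, and all of them have zero surplus. We write $e_i$ for a unit vector, $\one_S$ for the indicator vector of $S$, and $\|\cdot\|$ for the $\ell_1$ norm.

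\medskip\noindent\textbf{Benchmarks.}
Let $\W(S)$ be the maximum value of a feasible allocation supported on $S$. As in~\cite{DGTVZ}, we take these maxima to be attained, whatever the costs. Then $\OPT=\W(N)$ and $\MMS=\max_S\min\{\W(S),\W(N\setminus S)\}$. One side of any partition omits a given agent $j$, so
\begin{equation}\label{eq:mms}
\MMS\le\W(N\setminus\{j\})\le\OPT .
\end{equation}

\noindent\textbf{Utility and Solution Concept.}
Our mechanisms are finite-depth games of perfect information in which $c$ is common knowledge among the agents. We study pure SPE. The \emph{payoff} of agent $i$ is the pair $(u_i,x_i)$, where $u_i=p_i-c_ix_i$ is her utility. Both coordinates are taken in expectation if there are chance moves. Agents prefer higher utility and, following~\cite{DGTVZ}, prefer more effort when their utility is zero. Our guarantees assume nothing about other ties. The equilibria that we construct remain equilibria if agents prefer more effort at every utility level.

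In Section~\ref{sec:main} we allow some agents to have public costs and make no moves. The principal bids their costs for them, and the remaining agents are called \emph{players}. Elsewhere, every agent is a player.

\medskip\noindent\textbf{BAFO Calls.}
Let $x$ be an allocation and let $k$ be a player with $x_k>0$. In the call $\BAFO(x,k)$, the \emph{organizer} $k$ bids a unit price $\beta_k\ge0$. The other players in the support of $x$, the \emph{followers}, then bid in index order. The call \emph{succeeds} if $\sum_i\beta_ix_i\le r\cdot x$, in which case each $i$ supplies $x_i$ and is paid $\beta_ix_i$. Otherwise it \emph{fails} and buys nothing. In terms of the \emph{markups} $g_i=(\beta_i-c_i)x_i$, success means $\sum_ig_i\le\sigma(x)$.

We allow two additions. First, failure may carry a penalty that leaves the organizer with a fixed payoff $\varphi$ of nonpositive utility; without a penalty, $\varphi=(0,0)$. Second, a follower may be \emph{burdened} with a fixed amount of unpaid effort, owed regardless of the result.

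\begin{lemma}\label{lem:call}
The call $\BAFO(x,k)$ has the following properties.
\begin{enumerate}
\item[(a)] In every SPE in which it succeeds, $g_k=\sigma(x)$ and all other markups are zero.
\item[(b)] It succeeds in every SPE if $\sigma(x)>0$. The same holds if $\sigma(x)=0$, no follower is burdened, and $k$ strictly prefers $(0,x_k)$ to $\varphi$.
\item[(c)] It has an SPE in which a bid of the organizer leads to success exactly when $g_k\le\sigma(x)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix an SPE. At a node after the organizer's bid, let $R$ be $\sigma(x)$ minus the markups so far. A follower can always bid her cost, so if play from this node succeeds, all remaining markups are nonnegative. Hence the call fails if $R<0$.

If $R>0$, the call succeeds, by induction on the number of remaining followers. This is clear if none remains. Otherwise the next follower gains $R/2$ by choosing markup $R/2$, while failure gains her nothing. If no follower is burdened, the same induction covers $R=0$: markup zero gives follower $i$ the payoff $(0,x_i)$, which she strictly prefers to failure.

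For (a), success requires $g_k\le\sigma(x)$. If the inequality were strict, a slightly higher bid would also succeed and would be better for $k$. So $g_k=\sigma(x)$, and the other markups are nonnegative with sum at most zero. For (b), in both cases markup $\sigma(x)/2$ succeeds and is strictly better for $k$ than failure.

For (c), let each follower choose markup $\max\{R,0\}$. Given the later followers' strategies, she obtains success exactly when her markup is at most $R$, so this choice is optimal. The organizer can force failure with a high bid. If she has any successful bid, the best one has markup $\sigma(x)$. She takes the better of these options.
\end{proof}

\section{Attaining the First-Best Benchmark}\label{sec:main}

\begin{theorem}\label{thm:main}
For every instance with at least two players, \claimb\ has an SPE. In every SPE, the outcome is individually rational and has value $\OPT$, and no pledge is collected. At every terminal node, payments are nonnegative and budget-balanced.
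\end{theorem}

If $n=1$, the call $\BAFO(e_1,1)$ already attains $\OPT$. So when all agents are players, the first best is attainable for every $n$.

\subsection{The \claimb\ Mechanism}

A leader claims that the costs are $b$, and thereby that nothing outside $F(b)$ can fund itself. Any other player may refute her by organizing an allocation outside $F(b)$ and keeping its surplus. Prices are set only after the opportunity to challenge has passed, so the leader cannot buy anyone's silence.

\paragraph{The allocation rule.}
Rank allocations by value, then by the number of coordinates equal to $1$, and then by a fixed tie-breaking order. Choose this order so that every $F(b)$, and its restriction to any set of agents, has a top element. Any well-ordering will do, with earlier elements ranked higher; if $v$ is upper semicontinuous, so will the lexicographic order. Let $a(b)$ be the top element of $F(b)$. Then $v(a(c))=\OPT$, and
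\begin{align}
b_i\le r_i\ &\Longrightarrow\ a_i(b)=1,\label{eq:full}\\
a(b)\in F(c)\subseteq F(b)\ &\Longrightarrow\ a(b)=a(c).\label{eq:consistent}
\end{align}
For \eqref{eq:full}, raising coordinate $i$ to $1$ would stay in $F(b)$ and improve the rank. Property \eqref{eq:consistent} holds because the ranking does not depend on $b$.

\paragraph{Challenges.}
The challenges open to player $j$ against a claim $b$ form the set
\[
C_j(b)=\bigl\{y\in\R^n_{\ge0}\setminus\{0\}:\ \|y\|^2\le y_j\ \text{ and }\ \|y\|^2\le(b-r)\cdot y\bigr\},
\]
to which we add $e_j$ if $b_j>r_j$. The quadratic constraints limit the leader's effort in a challenge. They also ensure that the challenger has a best response, which could fail if all of the complement of $F(b)$ were allowed.

\begin{mechanism}[\claimb]\leavevmode
\begin{enumerate}
\item \emph{Claim.} Ask the players in order whether they want to lead. The first volunteer $\ell$ announces a vector $b\in\R^n_{\ge0}$ that agrees with the public costs and has $a_\ell(b)>0$. She pledges effort $1/2$ at price zero. If nobody volunteers, buy at cost the top feasible allocation supported on the non-players, and stop.
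\item \emph{Challenge.} Ask the other players in order whether they want to challenge. The first volunteer $j$ names some $y\in C_j(b)$ and makes the same pledge.
\item \emph{Call.} If nobody challenged, run $\BAFO(a(b),\ell)$. Otherwise, collect the pledge of $\ell$ and run $\BAFO(y,j)$. In either case, if the call fails, collect the pledge of its organizer.
\end{enumerate}
\end{mechanism}

An organizer $k$ thus has failure payoff $\varphi_k=(-c_k/2,\,1/2)$. The only follower who can be burdened is a challenged leader.

\begin{lemma}\label{lem:challenge}
For every claim $b$ and player $j$, the following hold.
\begin{enumerate}
\item[(a)] The set $C_j(b)\cup\{0\}$ is compact. Every $y\in C_j(b)$ lies in $[0,1]^n\setminus F(b)$ and satisfies $y_j>0$ and $y_i\le1/4$ for $i\ne j$.
\item[(b)] If there is a strict funder and $F(c)\not\subseteq F(b)$, then some $y\in C_j(b)$ has $\sigma(y)>0$.
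\end{enumerate}
\end{lemma}

\begin{proof}
(a) The assertions about $y$ are clear for the added point $e_j$. For any other $y\in C_j(b)$, put $t=\|y\|>0$. From $t^2\le y_j\le t$ we get $y_j>0$, $t\le1$, and $y_i\le t-t^2\le1/4$ for $i\neq j$. Also $(b-r)\cdot y\ge t^2>0$. Finally, $C_j(b)\cup\{0\}$ is closed and bounded.

(b) Take $z\in F(c)\setminus F(b)$ and a strict funder $f$, and let $z'=z+\delta e_f+\delta^2e_j$. For small $\delta>0$,
\[
z'_j>0,\qquad (b-r)\cdot z'>0,\qquad \sigma(z')\ge\delta(r_f-c_f)+\delta^2(r_j-c_j)>0 .
\]
Let $y=\lambda z'$. In both constraints defining $C_j(b)$, the left side is quadratic in $\lambda$ and the right side is a positive multiple of $\lambda$. So $y\in C_j(b)$ for small $\lambda>0$, and $\sigma(y)>0$.
\end{proof}

By part (a), a challenged leader supplies at most $1/2+1/4=3/4$ in total, so every outcome is a valid allocation. A successful call pays for itself, and a collected pledge only adds revenue. This proves the last sentence of Theorem~\ref{thm:main}.

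\subsection{Equilibrium Analysis}

\paragraph{Analysis Roadmap.}
We first show that the true cost vector is never challenged. We then show that a claim which does not lead to $a(c)$ hurts the leader. These two facts determine the equilibrium allocation and also let us construct an equilibrium.

\begin{lemma}\label{lem:true}
In every SPE of the subgame following the claim $b=c$, nobody challenges, and the leader's payoff is $(\sigma(a(c)),a_\ell(c))$.
\end{lemma}

\begin{proof}
Every player $i$ strictly prefers $(0,a_i(c))$ to $\varphi_i$. Indeed, $\varphi_i$ has negative utility unless $c_i=0$, and in that case $a_i(c)=1$ by \eqref{eq:full}. So if nobody challenges, the call succeeds by Lemma~\ref{lem:call}. The leader then gets the stated payoff, and each player $j\ne\ell$ gets $(0,a_j(c))$.

Any $y\in C_j(c)$ has $\sigma(y)<0$ by Lemma~\ref{lem:challenge}(a). By Lemma~\ref{lem:call}(a), challenging with $y$ gives $j$ either $(\sigma(y),y_j)$ or $\varphi_j$. Both are strictly worse than $(0,a_j(c))$. By backward induction over the potential challengers, all of them pass.
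\end{proof}

Call a payoff \emph{losing} for $\ell$ if its utility is negative, or if $\ell$ is a funder and the payoff is $(0,e)$ with $e<1$.

\begin{lemma}\label{lem:false}
In every SPE of the subgame following a claim $b$, either the leader's payoff is losing, or $a(b)=a(c)$, nobody challenges, and the call succeeds.
\end{lemma}

\begin{proof}
Suppose that the leader's payoff is not losing, and let $x=a(b)$. If her pledge were collected, then by Lemmas~\ref{lem:call}(a) and~\ref{lem:challenge}(a) her payoff would be $(-c_\ell/2,e)$ with $e\le3/4$. This is losing whether $c_\ell>0$ or $c_\ell=0$. Hence nobody challenges and the call succeeds. The leader gets $(\sigma(x),x_\ell)$, so $x\in F(c)$. Every other player $j$ passes and gets $(0,x_j)$. It remains to prove that $x=a(c)$.

\medskip\noindent\emph{Case 1: There is a strict funder.}
Suppose that $F(c)\not\subseteq F(b)$, and take any player $j\ne\ell$. By Lemma~\ref{lem:challenge}(b), she has a challenge $y$ with $\sigma(y)>0$. By Lemma~\ref{lem:call}, it would give her positive utility, contradicting her decision to pass. So $F(c)\subseteq F(b)$, and \eqref{eq:consistent} gives $x=a(c)$.

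\medskip\noindent\emph{Case 2: There is no strict funder.}
Then $x$ is supported on $Z$, $\sigma(x)=0$, and $a(c)=\one_Z$. Suppose that $x_j<1$ for some $j\in Z$. We have $j\ne\ell$, since the leader's payoff is not losing. By \eqref{eq:full}, $b_j>r_j=c_j$. Thus $j$ is a player and $e_j\in C_j(b)$. This challenge has zero surplus and no followers, so by Lemma~\ref{lem:call} it gives $j$ the payoff $(0,1)$. She strictly prefers this to $(0,x_j)$, a contradiction. Hence $x=\one_Z$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose that play is in equilibrium after a player's turn in Step~1. Passing at that turn gives her nonnegative utility, because she can pass in Step~2 as well and is then paid at cost for any effort. If she is a funder, she may also claim $c$, which gives her at least $(0,1)$ by \eqref{eq:full} and Lemma~\ref{lem:true}. Therefore:
\begin{itemize}
\item[$(*)$] A claim with a losing payoff is strictly worse than passing, or strictly worse than an available truthful claim.
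\end{itemize}

\noindent\emph{Optimality.}
Fix an SPE. If someone leads, then by $(*)$ and Lemma~\ref{lem:false} the allocation is $a(c)$ and no pledge is collected. The leader's utility is $\sigma(a(c))\ge0$, and everyone else is paid at cost. If nobody leads, every player gets $(0,0)$. By Lemma~\ref{lem:true}, a player $i$ with $a_i(c)>0$ would do strictly better by claiming $c$. So $a(c)$ is supported on the non-players, and Step~1 buys it at cost.

\medskip\noindent\emph{Existence.}
We choose strategies backward, comparing payoffs lexicographically. In every call, use the SPE of Lemma~\ref{lem:call}(c).

Consider player $j$ in Step~2, with later strategies fixed. Passing gives her zero utility. By compactness, some $y^\circ$ maximizes $(\sigma(y),y_j)$ lexicographically over $C_j(b)\cup\{0\}$. If $y^\circ\ne0$, then $\sigma(y^\circ)\ge0$, and challenging with $y^\circ$ yields the better of $(\sigma(y^\circ),y^\circ_j)$ and $\varphi_j$. No challenge yields more. If $y^\circ=0$, every challenge has negative surplus. Then all challenges yield negative utility if $c_j>0$, and all yield $\varphi_j$ if $c_j=0$. In each case $j$ has a best response.

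Finally, consider a player in Step~1. By Lemma~\ref{lem:false}, any claim $b$ whose payoff is not losing has $a(b)=a(c)$. The truthful claim is then available and gives the same payoff. Together with $(*)$, this shows that passing or claiming $c$ is a best response.
\end{proof}

\begin{remark}[The Number of Players]
The first best is attainable with two players, whereas one player forces a ratio of $\Omega(\log\V)$ \cite[Theorem~3.2]{DGTVZ}. With a single player $j$, the principal can still buy value $\W(N\setminus\{j\})\ge\MMS$ at the public costs. The optimal ratio for MMS is therefore $1$ for every number of players.
\end{remark}

\begin{remark}[Fixed Budgets]
A fixed budget $B$ can be modeled as a non-player with cost $0$ and revenue $B$. So Theorem~\ref{thm:main} also gives the first best in budget-feasible procurement from two or more completely informed sellers of divisible effort.
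\end{remark}

When $a(b)$ is hard to compute, one run of an approximation algorithm can take its place.

\begin{corollary}
Let all $n\ge2$ agents be players. Suppose that an algorithm returns, for each $b$, a point of $F(b)$ of value at least $\max_{x\in F(b)}v(x)/\rho$. Then a variant of \claimb\ that runs this algorithm at most once has an SPE, and every SPE has value at least $\OPT/\rho$.
\end{corollary}

\begin{proof}
Start from the algorithm's output. Raise to $1$ all coordinates with $b_i\le r_i$, and then raise the others in turn as far as $F(b)$ allows. Call the result $a(b)$. It is coordinatewise maximal in $F(b)$ and satisfies \eqref{eq:full}. Allow only claims with $b_\ell\le r_\ell$.

Lemma~\ref{lem:true} and $(*)$ are unchanged. For a claim whose payoff is not losing, the proof of Lemma~\ref{lem:false} shows that $x=a(b)$ is implemented. It also shows that $x\in F(c)\subseteq F(b)$ in Case~1 and that $x=\one_Z$ in Case~2. In both cases $v(x)\ge\OPT/\rho$ and $x$ is maximal in $F(c)$. If nobody leads, there is no funder and $F(c)=\{0\}$.

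For existence, note that every maximal point of $F(c)$ has surplus $\max\{0,\sigma(\one_N)\}$, and that $a_\ell(b)=1$ for every allowed claim. So all claims that are not losing give the leader the same payoff, and best responses exist as before.
\end{proof}

\section{Attaining the First Best with Integral Effort}\label{sec:integral}

In this section allocations lie in $\{0,1\}^n$, and $\OPT$ is the integral first best. Challenges can no longer be scaled down. Instead, the agents bid for the role of organizer by naming better allocations.

\begin{mechanism}[\raiseb]\leavevmode
\begin{enumerate}
\item Start with the standing allocation $w=0$. Each agent $k=1,\dots,n$ in turn either passes or \emph{raises}. To raise, she replaces $w$ by some $x\in\{0,1\}^n$ with $x_k=1$ and $v(x)>v(w)$.
\item If nobody raised, buy nothing. Otherwise run $\BAFO(w,k)$, where $k$ is the last agent who raised. If the call fails, penalize $k$.
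\end{enumerate}
\end{mechanism}

We consider three penalties. Each keeps the mechanism budget-balanced on every path, and only the second involves a negative payment.
\begin{enumerate}
\item[(P1)] The organizer supplies one unit of unpaid effort.
\item[(P2)] The organizer forfeits a fixed cash bond, of any positive size.
\item[(P3)] The organizer supplies one unit of unpaid effort with probability $1/3$. In this variant, after a failure, every other agent may choose to work unpaid with probability $2/3$. After a success, or if nobody raised, every agent outside $w$ may choose to work unpaid with certainty.
\end{enumerate}

\begin{theorem}\label{thm:integral}
Use (P2) or (P3), or use (P1) if all costs are positive. Then \raiseb\ has an SPE. In every SPE no call fails, and the outcome is deterministic, individually rational, and of value $\OPT$.
\end{theorem}

\begin{proof}
Under (P3), exactly the agents with zero cost choose to work unpaid. A follower's payoff after failure is then $(0,0)$ or $(0,2/3)$. She strictly prefers $(0,1)$ to either, so the proof of Lemma~\ref{lem:call} applies unchanged. In all variants Step~1 has finitely many actions, so Lemma~\ref{lem:call}(c) and backward induction give an SPE.

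Fix any SPE. An organizer strictly prefers $(0,1)$ to the penalty, so a call on a feasible allocation succeeds. An agent who passes gets zero utility. Under (P3), she also gets expected effort at least $2/3$ if her cost is zero. The organizer of an infeasible allocation gets negative utility, except that a zero-cost organizer under (P3) may get $(0,1/3)$. In every case she is strictly worse off than if she had passed. Thus, in equilibrium play from any node of Step~1, if anyone raises then the final standing allocation is feasible.

Let $x^*$ be an optimal allocation. Every allocation of higher value is infeasible, so nobody raises after a raise to $x^*$. An agent who raises to $x^*$ therefore gets $(\sigma(x^*),1)$.

Let $w$ be the final standing allocation on the equilibrium path. It is feasible, and it is bought at individually rational prices. If $v(w)=\OPT$, we are done. Otherwise, consider any $k$ with $x^*_k=1$ and $w_k=0$. At her turn the standing value was at most $v(w)<v(x^*)$, so she could have raised to $x^*$. Her equilibrium payoff therefore cannot be $(0,0)$. Under (P1) and (P2), this means that no such $k$ exists. Then $w\ge x^*$, which contradicts $v(w)<v(x^*)$. Under (P3), it means that every such $k$ has zero cost and joins unpaid. The final allocation is then feasible and dominates $x^*$, so it has value $\OPT$.
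\end{proof}

\section{Approximating Both Benchmarks without Pledges}\label{sec:audit}

We return to fractional effort, with $n\ge2$. In this section each agent bids at most once, and there are no pledges or penalties. By Lemma~\ref{lem:call}, a call then succeeds in equilibrium exactly when its allocation is feasible, and it is individually rational.

\begin{theorem}\label{thm:audit}
For every $\varepsilon\in(0,1)$, \auditb\ has an SPE. In every SPE its expected value is at least $(1-\varepsilon)\MMS$. If there is a strict funder, its expected value is at least $(1-\varepsilon)\OPT$.
\end{theorem}

The idea is to give the agent who reports the costs no profit from the main allocation, and to reward her accuracy in a separate call that is rarely run. For a report $b$, define
\[
y(b)=\int_{F(b)}w\,dw\ \in\ [0,1/2]^n ,
\]
where the integral is with respect to $n$-dimensional Lebesgue measure. If $F(b)$ has positive volume, all coordinates of $y(b)$ are positive. Otherwise $y(b)=0$. Let $m(b)$ be a maximizer of $v$ over $F(b)$ that is coordinatewise maximal in $F(b)$, chosen as a function of the set $F(b)$ alone. To see that one exists, take any maximizer and then a point of $F(b)$ of largest norm that dominates it.

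\begin{mechanism}[\auditb]\leavevmode
\begin{enumerate}
\item Each agent $i$ in turn may \emph{close} the market by naming an agent $k\ne i$. If she does, run $\BAFO(e_i+e_k,k)$, run $\BAFO(e_j,j)$ separately for every $j\notin\{i,k\}$, and stop.
\item If nobody closes, publicly draw an agent $\ell$ uniformly at random. She reports $b\in\R^n_{\ge0}$.
\item Toss a public coin. With probability $\varepsilon$, run the \emph{audit call} $\BAFO(y(b),\ell)$, or buy nothing if $y(b)=0$. Otherwise run the \emph{main call} $\BAFO(m(b),k)$, where $k$ is the first agent other than $\ell$ in the support of $m(b)$, or buy nothing if there is no such agent.
\end{enumerate}
\end{mechanism}

\begin{lemma}\label{lem:audit}
Suppose that there is a strict funder. The optimal reports in Step~2 are exactly those with $F(b)=F(c)$, and they give $\ell$ positive expected utility.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:call}, agent $\ell$ gets zero utility from the main call. Her expected utility is therefore $\varepsilon\max\{\sigma(y(b)),0\}$. By linearity,
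\[
\sigma(y(b))=\int_{F(b)}\sigma(w)\,dw\ \le\ \int_{[0,1]^n}\max\{\sigma(w),0\}\,dw=\sigma(y(c)).
\]
Since there is a strict funder, the right side is positive and $\sigma$ vanishes only on a null set. So equality holds exactly when $F(b)$ and $F(c)$ agree up to a null set. Two compact convex sets of positive volume that agree up to a null set are equal. Finally, all reports with $F(b)=F(c)$ lead to the same calls and hence to the same payoff.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:audit}]
\emph{Case 1: There is a strict funder.}
An agent who closes is a follower and gets zero utility. If nobody closes, every agent has positive expected utility by Lemma~\ref{lem:audit}. By backward induction nobody closes, and the report satisfies $m(b)=m(c)$.

By maximality, $m(c)$ fully employs every funder. If it were supported on $\{\ell\}$, it would equal $e_\ell$ and have positive surplus. Another coordinate could then be raised, contradicting maximality. So the main call has an organizer, succeeds, and yields value $\OPT$. The expected value is at least $(1-\varepsilon)\OPT\ge(1-\varepsilon)\MMS$.

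\medskip\noindent\emph{Case 2: There is no strict funder.}
All equilibrium utilities are zero. If $|Z|\le1$, then $\MMS=v(0)$ by \eqref{eq:mms}, and there is nothing to prove. Otherwise, an agent $i\in Z$ can get $(0,1)$ by closing and naming another member of $Z$. If nobody closes, her expected effort is at most $1-\varepsilon/2$. So somebody closes.

Every member of $Z$ outside the closing pair is then hired, and the pair is hired if both of its agents lie in $Z$. Thus the allocation dominates $\one_{Z\setminus\{j\}}$ for some $j$. Its value is at least $\W(N\setminus\{j\})\ge\MMS$.

\medskip\noindent\emph{Existence.}
Calls have equilibria, and Step~1 has finitely many actions. It suffices to show that $b=c$ is a best response in Step~2. In Case~1 this is Lemma~\ref{lem:audit}. In Case~2 every report gives zero utility, so we compare efforts. The audit call can succeed only if $Z=N$. Then $F(c)=[0,1]^n$, and $b=c$ maximizes $y_\ell(b)$. The main call can employ $\ell$ only if $Z$ contains $\ell$ and another agent. Then $m(c)=\one_Z$ employs her fully. Thus $b=c$ maximizes her effort in both calls.
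\end{proof}

\begin{corollary}
Toss a public fair coin. On heads run \auditb, and on tails run $\BAFO(e_j,j)$ separately for every agent $j$. This mechanism has an SPE, and on every instance every SPE has expected value at least $(1-\varepsilon)\OPT/2$.
\end{corollary}

\begin{proof}
Both branches have an SPE. If there is a strict funder, apply Theorem~\ref{thm:audit} to the first branch. Otherwise the second branch buys $\one_Z$, which is optimal.
\end{proof}

\section{Conclusion}

When the agents know one another's costs and at least two of them take part, a principal can run a self-funded marketplace with no loss of value. She needs neither a thick market nor an estimate of the optimum.

Three questions remain open. First, with integral effort and zero costs allowed, we do not know whether the first best is attainable with neither lotteries nor cash bonds. Second, we have not determined the best ratio to $\OPT$ without pledges; our factor of $2$ arises only from hedging against markets with no strict funder. Third, our analysis, like that of~\cite{DGTVZ}, uses exact common knowledge of costs, and subgame perfect implementation can be sensitive to this assumption~\cite{AFHKT}. It would be useful to know how much value survives when the agents know one another's costs only approximately.

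\end{document}
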